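\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{An elementary proof of the boundary Forelli theorem for $n+1$ bundles of complex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a continuous function on the unit sphere of $\mathbb C^n$ extends holomorphically along each complex line through any of $n+1$ affinely independent points of the open ball. It is known that the function then extends holomorphically to the ball. We give a short proof, valid in all dimensions at once, that uses neither CR geometry nor polyanalytic functions. Its core is one contraction of a circle, followed by Liouville's theorem.
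\end{abstract}

\section{Introduction}

By a theorem of Forelli (see \cite{R}), a function in the unit ball $B^n\subset\mathbb C^n$ is holomorphic if it is smooth at the origin and holomorphic on the complex lines through the origin. The boundary version of the problem concerns a function on the sphere $S=\partial B^n$ that extends holomorphically along several bundles of complex lines. How many bundles force it to extend to $B^n$?

One bundle is too few, as $|z_1|^2$ shows. Two are enough for real-analytic functions (Agranovsky \cite{A1}) and for $C^\infty$ functions (Globevnik \cite{G1}). For finite smoothness more are needed. Globevnik's function $z_n^{k+2}/\overline z_n\in C^k(S)$ has no holomorphic extension to the ball, although it extends along all the lines that meet $B^n\cap\{z_n=0\}$. So the vertices of the bundles must not lie in a complex hyperplane.

Agranovsky conjectured in \cite{A1} that $n+1$ vertices subject to this restriction suffice for continuous functions. He proposed a proof in \cite{A2}; it is reported in \cite{G2} that he later found his argument incomplete. The conjecture was proved by Baracco \cite{B} for $n=2$, and by Globevnik \cite{G2} for all $n$. Globevnik also treats vertices outside the ball, as do Baracco and Pinton \cite{BP}. Kytmanov and Myslivets \cite{KM} approach finite sets of interior vertices through the Poisson kernel. The case of the family of all complex lines goes back to \cite{AV} and \cite{St}.

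The purpose of this note is to give a simpler proof of the conjecture. It relies on none of these results.

\section{Main results}

A function $f\in C(S)$ \emph{extends along} a complex line $L$ meeting $B^n$ if it agrees on $L\cap S$ with a function that is continuous on $L\cap\overline{B^n}$ and holomorphic in $L\cap B^n$. Put
$$V(f)=\{c\in B^n:\ f\mbox{ extends along every complex line through }c\}.$$

\begin{theorem}\label{T:main}
Let $f\in C(S)$. If $V(f)$ contains points $a_1,\dots,a_{n+1}$ that lie in no complex hyperplane, then $f$ is the restriction of a function continuous on $\overline{B^n}$ and holomorphic in $B^n$.
\end{theorem}

For $n=1$ there is nothing to prove, so we assume $n\ge2$. As in \cite{A2} and \cite{G2}, the essential step concerns two bundles.

\begin{theorem}\label{T:two}
Let $f\in C(S)$. If a complex line $L$ contains two distinct points of $V(f)$, then $L\cap B^n\subset V(f)$.
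\end{theorem}

\begin{proposition}\label{P:span}
Theorem \ref{T:two} implies that $V(f)=B^n$ for every $f$ as in Theorem \ref{T:main}.
\end{proposition}
\pf
Let $E=\{v\in\mathbb C^n:(a_1+\mathbb Cv)\cap B^n\subset V(f)\}$. This set is closed under multiplication by complex numbers, and it contains $V(f)-a_1$ by Theorem \ref{T:two}. If $v,w\in E$ and $\varepsilon>0$ is small, then $a_1+2\varepsilon v$ and $a_1+2\varepsilon w$ belong to $V(f)$. By Theorem \ref{T:two}, so does their midpoint $a_1+\varepsilon(v+w)$, whence $v+w\in E$. Thus $E$ is a complex linear subspace containing all the vectors $a_j-a_1$, and $E=\mathbb C^n$.
\qed

The few lines that lead from $V(f)=B^n$ to Theorem \ref{T:main} are given at the end of Section \ref{S:end}.

\section{The approach}

Let $\Delta$ be the unit disc and $e_1=(1,0,\dots,0)$. We place the two vertices at $ae_1$ and $be_1$, where $a,b\in\Delta$. For multi-indices $\alpha,\beta$ we consider
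\begin{equation}\label{E:J}
J_{\alpha,\beta}(z)=\int_S f(\xi)\,\frac{\overline\xi^{\alpha}(\xi-ze_1)^{\beta}}{(1-z\overline\xi_1)^{n+|\alpha|}}\,d\sigma(\xi),\qquad z\in\Delta,
\end{equation}
where $\sigma$ is the normalized surface measure. These functions are holomorphic in $\Delta$. Both theorems follow once we know that they vanish for $|\beta|>|\alpha|$, and the case $\alpha_1=0$ implies the others by differentiation.

In that case we insert a polynomial $p(\xi_1)$ into the integral and regard the result as a functional of $p$. The first bundle lets us represent this functional by a measure on the disc that has hyperbolic center $a$ and has $z$ on its boundary. The second bundle does the same with $b$. When $z$ lies between $a$ and $b$, the two discs touch only at $z$, and this forces the functional to be zero.

For comparison, Baracco \cite{B} lifts $f$ to CR manifolds in the projectivized cotangent bundle. He then applies Tumanov's theorem on propagation of CR extendibility, the edge-of-the-wedge theorem and the continuity principle. Globevnik \cite{G2}, like Agranovsky, reduces the problem by Fourier expansion to a characterization of polyanalytic functions. He proves that characterization by Lewy--Rossi extension of CR functions from unions of semiquadrics. None of these steps occurs below.

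Several ideas are borrowed. The plan of passing through Theorem \ref{T:two} is Agranovsky's. The use of Liouville's theorem at points lying between the two centers comes from Globevnik \cite{G1,G2}, who follows Tumanov \cite{T}. Lemma \ref{L:tangent} adapts the classical proof that an analytic functional with two disjoint convex carriers is zero. Finally, as we recall it, \cite{KM} expresses the hypothesis through derivatives of a Poisson-type integral at the vertices, and the integrals (\ref{E:J}) are akin to such derivatives. We have not had the full text of \cite{KM} at hand for a closer comparison.

\section{Preliminaries}

We write $\eta=(\eta_1,\eta')$ for points of $\mathbb C^n$. Four standard facts about the ball will be used; see \cite[Sections 1.4, 2.2, 2.4, 3.3]{R}.

\begin{enumerate}
\item[(i)] The automorphisms $\omega$ of $B^n$ act transitively, are holomorphic near $\overline{B^n}$, and permute the sections of $\overline{B^n}$ by complex lines. In particular, $V(f\circ\omega)=\omega^{-1}(V(f))$.

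\item[(ii)] For $a\in\Delta$, the map
$$\omega_a(\eta)=\Big(m_a(\eta_1),\ \frac{\sqrt{1-|a|^2}\,\eta'}{1+\overline a\eta_1}\Big),\qquad m_a(\zeta)=\frac{\zeta+a}{1+\overline a\zeta},$$
is an automorphism of $B^n$. Under the substitution $\xi=\omega_a(\eta)$,
$$d\sigma(\xi)=\frac{(1-|a|^2)^n}{|1+\overline a\eta_1|^{2n}}\,d\sigma(\eta).$$

\item[(iii)] The image of $\sigma$ under $\eta\mapsto\eta_1$ has density $\frac{n-1}{\pi}(1-|\zeta|^2)^{n-2}$ in $\Delta$. Since $1-|\zeta|^2\le2|1-\zeta|$ and $|1-\zeta|^{-3/2}$ is integrable over $\Delta$, the function $|1-\eta_1|^{1/2-n}$ is integrable over $S$.

\item[(iv)] For $f\in C(S)$, the invariant Poisson integral
$$Pf(w)=\int_S\frac{(1-|w|^2)^n}{|1-\langle w,\xi\rangle|^{2n}}\,f(\xi)\,d\sigma(\xi),\qquad w\in B^n,$$
extends continuously to $\overline{B^n}$ with boundary values $f$.
\end{enumerate}

We shall recognize vertices by the usual moment condition.

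\begin{lemma}\label{L:moments}
If $f\in C(S)$ and $\int_S f\,\overline\xi^{\alpha}\xi^{\beta}\,d\sigma=0$ whenever $|\beta|>|\alpha|$, then $0\in V(f)$.
\end{lemma}
\pf
For $k\ge1$ let $f_k(\xi)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}\xi)e^{ik\theta}\,d\theta$. By the rotation invariance of $\sigma$, the integral $\int_S f_k\,\overline\xi^{\alpha}\xi^{\beta}\,d\sigma$ equals $\int_S f\,\overline\xi^{\alpha}\xi^{\beta}\,d\sigma$ if $|\beta|=|\alpha|+k$, and equals $0$ otherwise. So it vanishes for all $\alpha,\beta$, and $f_k=0$ by the Stone--Weierstrass theorem. Hence, for each $\xi\in S$, the function $\lambda\mapsto f(\lambda\xi)$ on the unit circle has no Fourier coefficients of negative index.
\qed

\section{One bundle. Representation by a measure on a hyperbolic disc}

\begin{definition}
A linear functional $\Lambda$ on the polynomials in one complex variable is \emph{carried} by a bounded Borel set $X\subset\mathbb C$ if there is a finite complex measure $\mu$ on $X$ such that $\Lambda(p)=\int_Xp\,d\mu$ for all $p$.
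\end{definition}

For distinct $a,z\in\Delta$, let
$$D(a,z)=\{m_a(\zeta):|\zeta|\le|m_a^{-1}(z)|\}.$$
This is a closed Euclidean disc, with hyperbolic center $a$ and with $z$ on its boundary.

\begin{lemma}\label{L:carrier}
Let $f\in C(S)$, $ae_1\in V(f)$ and $z\in\Delta\setminus\{a\}$. If $\alpha_1=0$ and $|\beta|>|\alpha|$, then the functional
\begin{equation}\label{E:Lambda}
\Lambda(p)=\int_S p(\xi_1)f(\xi)\,\frac{\overline\xi^{\alpha}(\xi-ze_1)^{\beta}}{(1-z\overline\xi_1)^{n+|\alpha|}}\,d\sigma(\xi)
\end{equation}
is carried by $D(a,z)\setminus\{z\}$.
\end{lemma}
\pf
First we move the vertex to the origin. Put $t=m_a^{-1}(z)$, so that $0<|t|<1$, and substitute $\xi=\omega_a(\eta)$. Since $\alpha_1=0$, we have
$$\overline\xi^{\alpha}=\frac{(1-|a|^2)^{|\alpha|/2}\,\overline\eta^{\alpha}}{(1+a\overline\eta_1)^{|\alpha|}},\qquad
1-z\overline\xi_1=\frac{1-|a|^2}{1+\overline at}\cdot\frac{1-t\overline\eta_1}{1+a\overline\eta_1}.$$
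When the Jacobian in (ii) is included, all powers of $1+a\overline\eta_1$ cancel, and
\begin{equation}\label{E:moved}
\Lambda(p)=\int_S p(m_a(\eta_1))\,f(\omega_a(\eta))\,g(\eta)\,\frac{\overline\eta^{\alpha}}{(1-t\overline\eta_1)^{n+|\alpha|}}\,d\sigma(\eta),
\end{equation}
where $g(w)=\mathrm{const}\cdot(\omega_a(w)-ze_1)^{\beta}(1+\overline aw_1)^{-n}$. The function $g$ is holomorphic near $\overline{B^n}$. Because $\omega_a(te_1)=ze_1$, it satisfies
\begin{equation}\label{E:g}
|g(w)|\le C|w-te_1|^{|\alpha|+1},\qquad w\in\overline{B^n}.
\end{equation}

Next we contract the circles $\{\lambda\eta:|\lambda|=1\}$. By hypothesis, for each $\eta\in S$ the function $\lambda\mapsto f(\omega_a(\lambda\eta))$ has a holomorphic extension $\widetilde f(\lambda,\eta)$ from the unit circle to $\Delta$. By the maximum principle, $\widetilde f$ is continuous on $\overline\Delta\times S$. Set
$$K(\lambda,\eta)=\widetilde f(\lambda,\eta)\,g(\lambda\eta)\,\frac{\lambda^n\,\overline\eta^{\alpha}}{(\lambda-t\overline\eta_1)^{n+|\alpha|}}.$$
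Replacing $\eta$ by $\lambda\eta$ in (\ref{E:moved}), we obtain
\begin{equation}\label{E:contracted}
\Lambda(p)=\int_S p(m_a(\lambda\eta_1))\,K(\lambda,\eta)\,d\sigma(\eta)
\end{equation}
for $|\lambda|=1$. The right-hand side is holomorphic in the annulus $|t|<|\lambda|<1$ and continuous up to the unit circle, where it is constant. Therefore (\ref{E:contracted}) holds in the whole annulus.

Finally we let $\lambda$ tend to $t$. Take $\lambda=t/r$ with $|t|<r<1$. Then $|g(\lambda\eta)|\le C|\eta-re_1|^{|\alpha|+1}$ by (\ref{E:g}), and $|\overline\eta^{\alpha}|\le|\eta-re_1|^{|\alpha|}$ because $\alpha_1=0$. Also, for $\eta\in S$,
$$|\eta-re_1|^2\le2\re(1-r\eta_1),\qquad |1-\eta_1|\le|1-r\eta_1|+(1-r)\le2|1-r\eta_1|.$$
Hence, with constants independent of $r$ and $\eta$,
$$|K(t/r,\eta)|\le C_1\frac{|\eta-re_1|^{2|\alpha|+1}}{|1-r\eta_1|^{n+|\alpha|}}\le C_2|1-r\eta_1|^{1/2-n}\le C_3|1-\eta_1|^{1/2-n}.$$
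The last function is integrable by (iii). Let $r\to1$. By dominated convergence, $K(t,\cdot)$ is integrable on $S\setminus\{e_1\}$ and (\ref{E:contracted}) holds for $\lambda=t$. The map $\eta\mapsto m_a(t\eta_1)$ sends $S\setminus\{e_1\}$ into $D(a,z)\setminus\{z\}$, and the image of $K(t,\eta)\,d\sigma(\eta)$ under this map is the required measure.
\qed

\section{Two bundles. Vanishing of the integrals $J_{\alpha,\beta}$}

\begin{lemma}\label{L:tangent}
Let $D_1,D_2\subset\mathbb C$ be closed discs with exactly one common point $z$. A functional $\Lambda$ that is carried both by $D_1\setminus\{z\}$ and by $D_2\setminus\{z\}$ is zero.
\end{lemma}
\pf
After a translation and a rotation, $z=0$, the disc $D_1$ lies in the left half-plane and $D_2$ lies in the right one. For some $\delta>0$ we then have $\re\zeta^{-1}\le-\delta$ on $D_1\setminus\{0\}$ and $\re\zeta^{-1}\ge\delta$ on $D_2\setminus\{0\}$. Let $\mu_1,\mu_2$ be the measures representing $\Lambda$, and put
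$$G_j(u)=\int\frac{d\mu_j(\zeta)}{1-u\zeta}=\int\Big(1+\frac{u}{\zeta^{-1}-u}\Big)\,d\mu_j(\zeta).$$
The function $G_1$ is holomorphic for $\re u>-\delta$ and is $O(1+|u|)$ for $\re u\ge0$. Likewise, $G_2$ is holomorphic for $\re u<\delta$ and is $O(1+|u|)$ for $\re u\le0$. Both have the Taylor series $\sum_k\Lambda(\zeta^k)u^k$ at the origin. Together they therefore define an entire function $G$, which is a polynomial by Liouville's theorem.

For $u>0$ and $\zeta\in D_1\setminus\{0\}$ we have $|1-u\zeta|\ge1$, and $|1-u\zeta|\to\infty$ as $u\to+\infty$. By dominated convergence, $G(u)\to0$ as $u\to+\infty$. So $G=0$, that is, $\Lambda(\zeta^k)=0$ for all $k\ge0$.
\qed

\begin{proposition}\label{P:J}
Let $f\in C(S)$ and $ae_1,be_1\in V(f)$, where $a\ne b$. Then $J_{\alpha,\beta}=0$ in $\Delta$ whenever $|\beta|>|\alpha|$.
\end{proposition}
\pf
We use induction on $\alpha_1$. Suppose that $\alpha_1=0$, and let $z$ be an interior point of the hyperbolic segment joining $a$ and $b$. The discs $D(a,z)$ and $D(b,z)$ meet only at $z$; this is evident once an automorphism of $\Delta$ has moved the segment to the real axis. The functional (\ref{E:Lambda}) does not depend on the vertex, so Lemmas \ref{L:carrier} and \ref{L:tangent} give $J_{\alpha,\beta}(z)=\Lambda(1)=0$. The holomorphic function $J_{\alpha,\beta}$ thus vanishes on an arc, and hence in $\Delta$.

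For the inductive step, differentiate (\ref{E:J}) with respect to $z$:
$$(n+|\alpha|)\,J_{\alpha+e_1,\beta}=J_{\alpha,\beta}'+\beta_1J_{\alpha,\beta-e_1},$$
where the last term is absent if $\beta_1=0$. If $|\beta|>|\alpha+e_1|$, both terms on the right vanish by the induction hypothesis.
\qed

\section{End of the proofs of Theorem \ref{T:two} and Theorem \ref{T:main}}\label{S:end}

\noindent{\bf Proof of Theorem \ref{T:two}.}
Let $c\in L\cap B^n$. By (i), after an automorphism and a unitary map we may assume that $c=0$ and $L=\mathbb Ce_1$. Proposition \ref{P:J} gives
$$\int_S f\,\overline\xi^{\alpha}\xi^{\beta}\,d\sigma=J_{\alpha,\beta}(0)=0,\qquad|\beta|>|\alpha|,$$
and $c\in V(f)$ by Lemma \ref{L:moments}.
\qed

\noindent{\bf Proof of Theorem \ref{T:main}.}
By Proposition \ref{P:span}, $V(f)=B^n$. In view of (iv), it is enough to show that $Pf$ coincides with the holomorphic function
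$$\mathcal Cf(w)=\int_S\frac{f(\xi)\,d\sigma(\xi)}{(1-\langle w,\xi\rangle)^n},\qquad w\in B^n.$$
By unitary invariance we may take $w=ze_1$ with $z\in\Delta$. Then
$$Pf(w)-\mathcal Cf(w)=\int_S\frac{h(\xi_1)f(\xi)}{(1-z\overline\xi_1)^n}\,d\sigma(\xi),\qquad h(\zeta)=\Big(\frac{1-|z|^2}{1-\overline z\zeta}\Big)^n-1.$$
The function $h$ is holomorphic near $\overline\Delta$ and vanishes at $z$. It is therefore a uniform limit on $\overline\Delta$ of linear combinations of the powers $(\zeta-z)^k$, $k\ge1$. With such a power in place of $h$, the integral equals $J_{0,ke_1}(z)$, which is zero by Proposition \ref{P:J}. Hence $Pf=\mathcal Cf$.
\qed

\end{document}
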